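\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact Moment Unfolding at Any Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moment Unfolding extracts the moments of a jet observable without binning, but its closure is proven only for a perfect detector. We obtain exact closure for detectors that lose particles with known efficiencies and smear their momenta. The construction covers all joint integer moments of jet mass, jet charge, and jet width, and their dependence on jet momentum. Each is written as a superposition of Boltzmann factors, which can be corrected one particle at a time. The resulting estimator needs no event generator or training and is unbiased for every truth distribution. For losses with efficiency $\eps>1/2$, it is at most $(2\eps-1)^{-k}$ times the natural scale of the observable, where $k$ is a degree that does not depend on multiplicity. The threshold is sharp: for $\eps\le 1/2$, the best worst-case error on the mean charge or width from $N$ jets is $N^{-\eps/(2-2\eps)}$ up to logarithms. In contrast, no method can recover their full spectra with worst-case Wasserstein error below order $1/\log N$.
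\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many QCD predictions concern a few moments of an observable and their dependence on energy. Desai, Nachman, and Thaler proposed to correct these moments for detector effects directly~\cite{MU}. Their Moment Unfolding protocol reweights simulated events by $\exp(-\sum_a\beta_a z^a)$, where $z$ is the particle-level observable, and fits the $\beta_a$ at detector level. They proved that the fit returns the true moments if the detector is perfect. For an imperfect detector, they showed that it returns the moments of a modified distribution that depends on the simulation. Even this requires a \emph{universal} response, meaning that the response at fixed $z$ is the same in data and simulation.

Later work has made the reweighting more flexible. Reweighting Adversarial Networks (RANs)~\cite{RAN} and AUSSIE~\cite{AUSSIE} unfold whole distributions without the iterations of OmniFold~\cite{OmniFold}, and OmniRAN~\cite{OmniRAN} acts on all constituents of a jet. Using every constituent addresses the failure of universality, but it leads to an inverse problem whose dimension grows with multiplicity. The generator must cover the truth in that space, and regularization is needed. We know of no finite-sample error bound for these methods that holds for every truth.

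In this paper, we show that moments can be unfolded exactly, with an error bound that does not involve the multiplicity, when the detector acts particle by particle. We keep the Boltzmann factors of Ref.~\cite{MU} but use them to represent the observable. The estimator is then an average of an explicit function over the measured jets. Our results are analytic, and we report no numerical study.

Section~\ref{sec:stat} defines the detector model and reviews earlier corrections. Section~\ref{sec:method} gives the method and its guarantees, and Sec.~\ref{sec:case} applies them to jet substructure. We conclude in Sec.~\ref{sec:conc}. The theorems are proved in the appendices.

\section{The Statistics of Particle Losses}
\label{sec:stat}

\subsection{Detector Model}

A jet $J$ is a finite collection of particles $u_i=(p_i,a_i)$. Here $p_i>0$ is the transverse momentum, and $a_i$ contains the direction, the charge, and any other measured attribute. The four-momentum is $p_in(a_i)$ with $n$ lightlike, and $\mathcal E(J)$ is the total energy. The jet is the content of a region, such as a cone around an externally determined axis, that does not move when particles are lost. It may also be a whole event.

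The detector acts in two steps.
\begin{enumerate}
\item Each momentum becomes $\hat p_i=R_ip_i$, where the $R_i>0$ are independent copies of a random variable $R$ with known law.
\item The particles are processed in order of decreasing $\hat p_i$, with a fixed rule for ties. Particle $i$ is reconstructed with probability $\eps_i\ge\eps_0>0$. This is a known function of $(\hat p_i,a_i)$ and of the particles already reconstructed.
\end{enumerate}
The output is the list $Y$ of reconstructed particles, from which their $\eps_i$ can be computed. Independent losses are the main special case. The general rule also lets a reconstructed track lower the efficiency of softer neighbors.

The data consist of $N$ independent jets. A \emph{truth} is any probability distribution for $J$, and $\ev{O}$ is the mean of $O(J)$ under it.

\subsection{Biases from Hidden Variables}

The response of a single jet observable need not be universal, because it depends on the other features of the jet~\cite{ready,ATLAS}. In the present model this gives an irreducible error. Consider the jet charge $Z=\sum_iq_i\sqrt{p_i}/\sum_i\sqrt{p_i}$, with $Z=0$ for an empty jet, and let $B=\sum_ip_i$.

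\begin{proposition}
\label{prop:hidden}
Let $R=1$ and $\eps_i=\eps<1$. There are two truths with the same detector-level distribution of $(Z,B)$ whose values of $\ev{Z^2}$ differ by $2(1-\eps)/(2-\eps)$.
\end{proposition}

To see this, put $\lambda=1/(2-\eps)$. The first truth is a $(+1,-1)$ pair, each of momentum $p$, with probability $\lambda$, and is empty otherwise. It has $\ev{Z^2}=0$. The second is always a single particle. This has charge $\pm1$ and momentum $p$ with probability $\lambda(1-\eps)$ for each sign, and is neutral with momentum $2p$ otherwise. It has $\ev{Z^2}=2\lambda(1-\eps)$. For both truths, the detector returns $(0,2p)$ with probability $\lambda\eps^2$, each of $(\pm1,p)$ with probability $\lambda\eps(1-\eps)$, and otherwise nothing.

Any method that sees only $(Z,B)$, including the momentum-dependent version of Moment Unfolding, therefore has mean error at least $(1-\eps)/(2-\eps)$ on one of these truths. More data do not help.

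\subsection{Efficiency Correction Methods}
\label{sec:prior}

For $R=1$, every observable has a formal correction. Define its multilinear extension~\cite{Owen},
\begin{equation}
\label{eq:Phi}
\Phi_J(x)=\sum_{S\subseteq J}O(S)\prod_{i\in S}x_i\prod_{i\in J\setminus S}(1-x_i).
\end{equation}
Evaluating $\Phi_Y$ at $x_i=1/\eps_i$ gives the inverse Bernoulli transformation, which is unbiased. For a jet of $n$ reconstructed particles it has $2^n$ terms, and their coefficients have total magnitude $(2/\eps-1)^n$. This exceeds $2\times10^4$ for $\eps=0.9$ and $n=50$. The question is whether the terms cancel.

For polynomial observables the transformation reduces to Horvitz--Thompson weights~\cite{HT}, which underlie the efficiency corrections of cumulants~\cite{BK,Kitazawa,LN}. Closest to our work, Ref.~\cite{avg} uses generating functions to correct per-particle averages, whose denominator is the multiplicity. For the probability of a single outcome, a threshold at $\eps=1/2$ is known in photodetection~\cite{KHL} and in lossy population recovery~\cite{DRWY,MS,PSW}. Reference~\cite{PSW} found the optimal rates for the latter problem. Our exponent below threshold is the same as theirs, and we adapt their complex-analytic approach in App.~\ref{app:rates}.

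We do not claim the inversion formula itself. What is new, to our knowledge, is a proof that it stays bounded at all multiplicities for an algebra of observables that includes momentum-weighted ratios and the jet mass, together with the extension to smearing and the optimal rates for this algebra.

\section{Exact Moment Unfolding}
\label{sec:method}

\subsection{Superposing Boltzmann Factors}

We say that an observable has \emph{degree} $k$ if it can be written as
\begin{align}
\label{eq:class}
O(J)=\int\dd\nu(\theta)&\sum_{i_1,\dots,i_k\in J}f_\theta(a_{i_1},\dots,a_{i_k})\nonumber\\
&\times\prod_{l=1}^kv_{\theta l}(u_{i_l})\prod_{i\in J}w_\theta(u_i),
\end{align}
where $\nu$ is a positive measure, $v_{\theta l}\ge0$, and $0\le w_\theta\le1$. Indices may repeat. The last product is the Boltzmann factor; a typical choice is $w_\theta=e^{-\theta p}$.

The \emph{envelope} $\bar O$ is obtained by replacing $f_\theta$ with $|f_\theta|$. We require it to be finite on every jet and set
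\begin{equation}
M(J)=\max_{S\subseteq J}\bar O(S).
\end{equation}
A product of two such observables has the same form, with degrees added and envelopes multiplied. One representation of each observable thus gives all of their joint moments.

For a given term of Eq.~\eqref{eq:class}, let $A$ be the set of distinct indices among $i_1,\dots,i_k$. Write $w_i=w_\theta(u_i)$, and for $i\in A$ let $g_i=w_i\prod_{l:\,i_l=i}v_{\theta l}(u_i)$. Our estimator is
\begin{align}
\label{eq:h}
\hat O&=\frac1N\sum_{Y\in\mathrm{Data}}h(Y),\nonumber\\
h(Y)&=\int\dd\nu\sum_{i_1,\dots,i_k\in Y}f_\theta\prod_{i\in A}\frac{g_i}{\eps_i}\prod_{i\in Y\setminus A}\Big(1-\frac{1-w_i}{\eps_i}\Big).
\end{align}

\begin{theorem}
\label{thm:loss}
Let $R=1$ and $\eps_0>1/2$, and let $O$ have degree $k\ge1$.

(a) For every jet, $\E[h(Y)|J]=O(J)$, and $h$ is the only function with this property. Moreover,
\begin{equation}
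\label{eq:bound}
|h(Y)|\le(2\eps_0-1)^{-k}M(J).
\end{equation}
Hence, for every truth and every $N$,
\begin{equation}
\E\big(\hat O-\ev O\big)^2\le\frac{\ev{M^2}}{(2\eps_0-1)^{2k}N}.
\end{equation}

(b) Suppose that the losses are independent, and that each actual efficiency differs from the assumed $\eps_i$ by a relative amount of at most $\eta\le1/(2k+1)$. Then the bias is at most $4(2k+1)\eta\ev M$.
\end{theorem}

The proof is in App.~\ref{app:loss}. The idea is that the signed factors in Eq.~\eqref{eq:h} are dominated by the probabilities of a second, fictitious round of losses. Only the particles in $A$, at most $k$ of them, contribute any amplification. Part (b) shows that calibration errors do not accumulate with multiplicity either.

Since $\hat O$ is a sample mean, its statistical uncertainty follows from the sample variance. If $M\le1$, Hoeffding's inequality also gives the finite-sample interval
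\begin{equation}
\hat O\pm(2\eps_0-1)^{-k}\sqrt{2\log(2/\delta)/N},
\end{equation}
with coverage at least $1-\delta$.

\subsection{Correcting Momentum Resolution}

Let $R$ have finite moments of all orders, and define the entire function
\begin{equation}
\label{eq:j}
j(t)=\sum_{l=0}^\infty\frac{(-t)^l}{l!\,\E R^l}.
\end{equation}
It satisfies $\E\,j(Rt)=e^{-t}$, so it undoes the smearing of one Boltzmann factor. Inversions of this kind are classical in unbiased estimation~\cite{WMI}. We need two conditions, for some constant $C_j$ and all $t>0$:
\begin{align}
|j^{(m)}(t)|&\le C_j(1+t)^{-m-1}\quad(0\le m\le k),\label{eq:S1}\\
1-2\eps_0&<j(t)<1.\label{eq:S2}
\end{align}

They hold for a Gamma-distributed response with unit mean and relative resolution $\kappa^{-1/2}$, provided that $\kappa\ge k+5/2$ and
\begin{equation}
\label{eq:gamma}
2\eps_0-1>\Gamma(\kappa)\Big(\frac2{\kappa-1}\Big)^{\kappa-1}.
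\end{equation}
At $10\%$ resolution, Stirling's formula puts the right side below $10^{-11}$, so the threshold barely moves.

Call the representation in Eq.~\eqref{eq:class} \emph{regular} if, for fixed $\theta$ and $a$, the functions $w_\theta$ and $v_{\theta l}/p$ are completely monotone in $p$, with $w_\theta\to1$ and $v_{\theta l}\to0$ as $p\to0$. Products preserve regularity. By Bernstein's theorem~\cite{Feller}, a completely monotone function is a positive mixture of decaying exponentials. The factor carried by a particle that occurs $m$ times among $i_1,\dots,i_k$ is therefore
\begin{equation}
\label{eq:mix}
g(p)=p^m\int e^{-\sigma p}\,\dd\mu(\sigma),\qquad\mu\ge0.
\end{equation}
For $m=0$, this factor is $w_\theta$ and $\mu$ is a probability measure. In Eq.~\eqref{eq:h}, we replace each such factor by
\begin{equation}
\label{eq:tilde}
\tilde g(\hat p)=(-\hat p)^m\int j^{(m)}(\sigma\hat p)\,\dd\mu(\sigma).
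\end{equation}

\begin{theorem}
\label{thm:smear}
Let $\eps_0>1/2$ and assume Eqs.~\eqref{eq:S1} and \eqref{eq:S2}. Let $O$ be regular of degree $k$, with $\bar O\le C_0(1+\mathcal E)^r$ for an integer $r\ge0$. Then, for every jet,
\begin{equation}
\E[h|J]=O(J),\qquad\E[h^2|J]\le C\,(1+\mathcal E(J))^{2r}.
\end{equation}
The constant $C$ depends only on $k$, $r$, $C_0$, $\eps_0$, and the law of $R$. If $r=0$, then $h$ is bounded.
\end{theorem}

The proof is in App.~\ref{app:smear}. Exact closure and a multiplicity-independent $N^{-1/2}$ error thus survive when both detector effects are present.

\subsection{Optimal Precision}

We now ask whether any method, biased or not, can do better. A central example is the weighted average
\begin{equation}
\label{eq:avg}
Z=\frac{\sum_ip_i^\gamma f(a_i)}{\sum_ip_i^\gamma},\qquad0<\gamma\le1,\quad|f|\le1,
\end{equation}
with $Z=0$ for an empty jet. It has degree one, as shown in Sec.~\ref{sec:ratio}. Let $\Delta_N(O)$ be the smallest root-mean-square error on $\ev O$ that an estimator can guarantee for all truths.

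\begin{theorem}
\label{thm:rates}
Let $R=1$ and $\eps_i=\eps\in(0,1)$, and put $\alpha=\eps/(2-2\eps)$. The following hold for all large $N$, with constants $c,C>0$ independent of $N$.

(a) If $O$ has degree $k$ and $\bar O\le1$, then
\begin{equation}
\Delta_N(O)\le\begin{cases}(2\eps-1)^{-k}N^{-1/2},&\eps>1/2,\\ C(\log N)^{k+1}N^{-\alpha},&\eps\le1/2.\end{cases}
\end{equation}

(b) If $Z$ is given by Eq.~\eqref{eq:avg} with nonconstant $f$, then
\begin{equation}
\Delta_N(Z)\ge c\max\big\{N^{-1/2},\,N^{-\alpha}(\log N)^{-2}\big\}.
\end{equation}

(c) For the same $Z$, every estimator of the particle-level distribution of $Z$ has expected Wasserstein-1 error at least $c/\log N$ for some truth.
\end{theorem}

The proof is in App.~\ref{app:rates}. Because $\alpha<1/2$ when $\eps<1/2$, the efficiency threshold is a property of the problem and not of our estimator. Part (c) makes precise the motivation of Ref.~\cite{MU}. Above threshold, reaching a given worst-case accuracy takes polynomially many jets for a moment and exponentially many for the spectrum.

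\section{Case Studies}
\label{sec:case}

We now derive regular representations for three of the four observables studied in Ref.~\cite{MU}.

\subsection{Jet Charge and Width}
\label{sec:ratio}

The jet charge is Eq.~\eqref{eq:avg} with $\gamma=1/2$ and $f=q$. The width about the jet axis, normalized to the scalar momentum sum, has $\gamma=1$ and $f=\Delta R$. With $v_i=p_i^\gamma$,
\begin{equation}
Z=\int_0^\infty\dd s\sum_if(a_i)\,v_i\prod_le^{-sv_l}.
\end{equation}
This has degree one and $\bar Z\le1$. It is regular because $p^{\gamma-1}$ and $e^{-sp^\gamma}$ are completely monotone. Normalized $k$-point energy correlators with bounded angular weights follow in the same way, with measure $s^{k-1}\dd s/(k-1)!$.

For $R=1$, the estimator of $\ev{Z^k}$ is a one-dimensional integral,
\begin{equation}
h=\int_0^\infty\frac{s^{k-1}\dd s}{(k-1)!}\,\partial_\zeta^k\prod_{i\in Y}\Big[1-\frac{1-e^{-(s-\zeta f_i)v_i}}{\eps_i}\Big]_{\zeta=0},
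\end{equation}
where $f_i=f(a_i)$. The integrand costs $O(nk^2)$ operations. At $90\%$ efficiency, Eq.~\eqref{eq:bound} gives $|h|\le1.25$ for the first moment and $|h|<1.57$ for the second, at any multiplicity.

The constant in Eq.~\eqref{eq:bound} cannot be improved for $k=1$. Take uniform efficiency and strongly ordered momenta, so that $Z(S)$ tends to the value of $f$ for the hardest particle of $S$. Then $h\to\eps^{-1}\sum_if_i(1-1/\eps)^{i-1}$. For a long sequence of alternating unit charges, its magnitude approaches $1/(2\eps-1)$.

\subsection{Jet Mass}

The mass $m=\sqrt{P^2}$, with $P=\sum_ip_in_i$, is not a polynomial. It nevertheless has the Riesz representation~\cite{Riesz}
\begin{equation}
\label{eq:mass}
m=\frac1{2\pi^2}\int_{V_+}\frac{\dd^4K}{\sqrt{K^2}}\,(P^2)^2\,e^{-K\cdot P},
\end{equation}
where $V_+$ is the interior of the forward light cone. If $m=0$, both sides vanish. Otherwise, in the rest frame of $P$,
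\begin{equation}
\int_{V_+}\frac{\dd^4K}{\sqrt{K^2}}\,e^{-K\cdot P}=\frac{8\pi}{m^3}\int_0^\infty\frac{\sinh^2\chi}{\cosh^3\chi}\,\dd\chi=\frac{2\pi^2}{m^3}.
\end{equation}

Equation~\eqref{eq:mass} is regular of degree four, with $v=p$, $w=e^{-pK\cdot n}$, and $f=(n_{i_1}\!\cdot n_{i_2})(n_{i_3}\!\cdot n_{i_4})\ge0$. Its envelope is $m$ itself. Removing particles cannot increase the mass, so $M(J)=m(J)\le\mathcal E(J)$. The squared mass has degree two, with $w=1$. At $90\%$ efficiency and $R=1$, the estimators obey $|h|<2.45\,m$ for $\ev m$ and $|h|<1.57\,m^2$ for $\ev{m^2}$.

\subsection{Momentum Dependence}

To select jets by their \emph{particle-level} momentum $B$, use the window
\begin{equation}
W=(B/B_0)^b\,e^{\,b(1-B/B_0)}\le1,
\end{equation}
with $b$ a positive integer. It peaks at $B_0$, has relative width of order $b^{-1/2}$, and is regular of degree $b$. The moment of $Z$ in this window is $\ev{Z^kW}/\ev W$.

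Theorems~\ref{thm:loss} and \ref{thm:smear} give unbiased estimates of the numerator and denominator, so their ratio converges at rate $N^{-1/2}$ whenever $\ev W>0$. Migration in jet momentum is thereby corrected without a model of the spectrum. Narrow windows are costly, since Eq.~\eqref{eq:bound} acquires a factor $(2\eps_0-1)^{-b}$.

\subsection{Comparison to Other Methods}

Within our detector model, methods that see only $(Z,B)$ are inconsistent for some truths by Proposition~\ref{prop:hidden}. Methods that see all constituents escape this obstruction. Theorem~\ref{thm:rates}(b) shows that they cannot beat our rate for the mean charge or width, apart from logarithms when $\eps\le1/2$. Theorem~\ref{thm:rates}(c) shows that this rate cannot be inherited from a Wasserstein guarantee on their unfolded spectra. These statements concern the worst case, and a generator close to nature may give a smaller error at finite $N$.

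The weighted sample produced by Moment Unfolding can also be recovered. Given our estimates $\hat\mu_a$ of $\ev{Z^a}$ for $a=1,\dots,k$, minimize the convex function
\begin{equation}
\log\sum_{z\in\mathrm{Gen}}\exp\Big[-\sum_a\beta_az^a\Big]+\sum_a\beta_a\hat\mu_a.
\end{equation}
A minimum exists when $\hat\mu$ is interior to the convex hull of the generated points $(z,\dots,z^k)$. Setting the gradient to zero shows that the reweighted moments then equal $\hat\mu_a$. No discriminator is needed.

\section{Conclusions and Outlook}
\label{sec:conc}

We have extended the exact closure of moment measurements from a perfect detector to one that loses particles and smears their momenta. The result holds for every truth, covers joint and momentum-dependent moments, and comes with error bounds that are independent of multiplicity. For losses, we also determined the optimal rate at every efficiency, up to logarithms at and below one half.

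These guarantees require more knowledge of the detector than Ref.~\cite{MU}, which accepts any paired simulation. The response must be known particle by particle and depend only on measured attributes. We have not treated angular smearing, fake particles, or changes in jet clustering, and we have verified the smearing conditions only for the Gamma family. We have no representation for the groomed momentum fraction. Track-based substructure and event shapes are therefore the most natural first applications. In a full analysis, $h(Y)$ could serve as the detector-level input, leaving simulation to correct only the effects outside the model.

\appendix

\section{Closure with Particle Losses}
\label{app:loss}

The following bound is used in this appendix and in App.~\ref{app:rates}.

\begin{lemma}
\label{lem}
Let $O$ have degree $k$, and let $x_i\in\mathbb C$ satisfy $|1-x_i|<1$. Then
\begin{equation}
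|\Phi_J(x)|\le\Lambda^kM(J),\qquad\Lambda=\max_i\frac{|x_i|}{1-|1-x_i|}.
\end{equation}
\end{lemma}

\emph{Proof.} Insert Eq.~\eqref{eq:class} into Eq.~\eqref{eq:Phi}. For each tuple, the sum over $S\supseteq A$ factorizes:
\begin{equation}
\label{eq:fact}
\Phi_J(x)=\int\dd\nu\sum_{i_1,\dots,i_k}f_\theta\prod_{i\in A}x_ig_i\prod_{i\notin A}(1-x_i+x_iw_i).
\end{equation}
Put $\rho_i=1-|1-x_i|\in(0,1]$. Then $|x_i|\le\Lambda\rho_i$, and
\begin{align}
|1-x_i+x_iw_i|&=|w_i+(1-w_i)(1-x_i)|\nonumber\\
&\le1-\rho_i+\rho_iw_i.
\end{align}
Since $\Lambda\ge1$ and $|A|\le k$, we obtain $|\Phi_J(x)|\le\Lambda^k\bar\Phi_J(\rho)$, where $\bar\Phi$ is the multilinear extension of $\bar O$. But $\bar\Phi_J(\rho)$ is the mean of $\bar O(S)$ when each particle is kept independently with probability $\rho_i$. It is therefore at most $M(J)$. \hfill$\square$

\subsection{Calibrated Efficiencies}

By Eq.~\eqref{eq:fact}, $h(Y)$ is $\Phi_Y$ evaluated at $x_i=1/\eps_i$. At this point $|x_i|/(1-|1-x_i|)=1/(2\eps_i-1)$. Lemma~\ref{lem} and $M(Y)\le M(J)$ give Eq.~\eqref{eq:bound}.

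Let $I_i\in\{0,1\}$ indicate that particle $i$ is reconstructed, and put $X_i=I_i/\eps_i$. A variable equal to zero removes its particle from Eq.~\eqref{eq:Phi}, so $h(Y)=\Phi_J(X)$. Each $X_i$ has mean one given $J$ and the earlier outcomes, and $\Phi_J$ is affine in each variable. Averaging from the last particle to the first gives
\begin{equation}
\label{eq:mart}
\E[h(Y)|J]=\Phi_J(1,\dots,1)=O(J).
\end{equation}
This step holds for any function $O$, whether or not it has the form of Eq.~\eqref{eq:class}.

For uniqueness, write the closure condition as $\sum_{S\subseteq J}\Pr(S|J)h(S)=O(J)$. Since $\Pr(J|J)>0$, it determines $h$ by induction on the multiplicity. The error bound follows because $\hat O$ is a mean of $N$ independent unbiased terms.

\subsection{Miscalibrated Efficiencies}

Let the actual efficiencies be $\eps_i(1+\delta_i)$ with $|\delta_i|\le\eta$. By independence, $\E[h|J]=F(1)$, where $F(\zeta)$ is $\Phi_J$ evaluated at $x_i=1+\zeta\delta_i$. Also $F(0)=O(J)$.

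On the disc $|\zeta|\le\zeta_0=1/[(2k+1)\eta]$ we have $\Lambda\le1+1/k$. Lemma~\ref{lem} gives $|F|\le eM(J)$, so $|F-F(0)|\le4M(J)$ there. Since $\zeta_0\ge1$, the Schwarz lemma yields $|F(1)-F(0)|\le4M(J)/\zeta_0$. This proves Theorem~\ref{thm:loss}(b).

\section{Closure with Momentum Smearing}
\label{app:smear}

\subsection{General Response}

We again dominate the estimator by a fictitious detector. Let $T$ be a unit exponential random variable. Then
\begin{equation}
\label{eq:T}
\E\big[(Tp)^me^{-\sigma Tp}\big]=\frac{m!\,p^m}{(1+\sigma p)^{m+1}}.
\end{equation}
Together with Eq.~\eqref{eq:S1}, this gives
\begin{equation}
\label{eq:marked}
|\tilde g(\hat p)|\le C_j\,\E\,g(T\hat p).
\end{equation}
Regularity implies that $g(p)$ is bounded by a multiple of $(1+p)^m$, so the right side is finite and integrable over the smearing.

Termwise averaging of Eq.~\eqref{eq:j}, which converges absolutely, gives
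\begin{equation}
\E\big[(-Rp)^mj^{(m)}(\sigma Rp)\big]=p^me^{-\sigma p}.
\end{equation}
By Fubini's theorem, $\E\,\tilde g(Rp)=g(p)$.

Next we bound the factors outside $A$. By Eq.~\eqref{eq:S2}, $y(t)=1-j(t)$ lies in $(0,2\eps_0)$. For $\eps\in[\eps_0,1]$,
\begin{equation}
1-|1-y/\eps|\ge\min\{y,\,2-y/\eps_0\}.
\end{equation}
Multiply the right side by $(1+t)/t$. The result is continuous and positive for $t>0$. It tends to $1/\E R$ as $t\to0$ and to $2-1/\eps_0$ as $t\to\infty$. Its infimum $\rho$ thus lies in $(0,1]$, and
\begin{equation}
\Big|1-\frac{1-j(t)}\eps\Big|\le1-\rho+\frac\rho{1+t}.
\end{equation}
Set $t=\sigma\hat p$ and average over the probability measure $\mu$ that represents $w$. Using Eq.~\eqref{eq:T} with $m=0$,
\begin{equation}
\label{eq:unmarked}
\Big|1-\frac{1-\tilde w(\hat p)}\eps\Big|\le1-\rho+\rho\,\E\,w(T\hat p).
\end{equation}

Form $Y'$ by keeping each particle of $Y$ independently with probability $\rho$ and multiplying its momentum by an independent copy of $T$. Put $L=C_j/(\eps_0\rho)\ge1$. Applying Eqs.~\eqref{eq:marked} and \eqref{eq:unmarked} to each term of $h$ gives
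\begin{equation}
\label{eq:dom}
|h(Y)|\le L^k\,\E[\bar O(Y')|Y]\le L^kC_0\,r!\,(1+\mathcal E(Y))^r.
\end{equation}
The last step is Minkowski's inequality with $\E T^r=r!$. The bound holds even with absolute values inside the integral and the sum. A second use of Minkowski's inequality gives
\begin{equation}
\E\big[(1+\mathcal E(Y))^{2r}\big|J\big]\le\max\{1,\E R^{2r}\}\,(1+\mathcal E(J))^{2r}.
\end{equation}
This proves the variance bound, and Eq.~\eqref{eq:dom} shows that $h$ is bounded when $r=0$.

For closure, let $\tilde O$ denote the function $h$ with all efficiencies set to one. The factorization in Eq.~\eqref{eq:fact} shows that $h$ is the multilinear extension of $\tilde O$ at $x_i=1/\eps_i$. By Eq.~\eqref{eq:mart}, its mean over the losses is $\tilde O(\hat J)$, where $\hat J$ is the smeared jet. Equation~\eqref{eq:dom} lets us average over the independent $R_i$ inside the integral. This turns every $\tilde g$ back into $g$ and gives $O(J)$, proving Theorem~\ref{thm:smear}.

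\subsection{Gamma Response}

Here $\E R^l=(\kappa)_l/\kappa^l$, where $(\kappa)_l$ is the rising factorial. With $\xi=2\sqrt{\kappa t}$ and $J_\nu$ the Bessel function,
\begin{align}
j(t)&={}_0F_1(;\kappa;-\kappa t)=\Gamma(\kappa)(2/\xi)^{\kappa-1}J_{\kappa-1}(\xi),\\
j^{(m)}(t)&=\frac{(-\kappa)^m}{(\kappa)_m}\,{}_0F_1(;\kappa+m;-\kappa t).
\end{align}
We use standard properties of $J_\nu$~\cite{Watson}. Since $J_\nu(\xi)=O(\xi^{-1/2})$, we have $j^{(m)}(t)=O(t^{1/4-(\kappa+m)/2})$ at large $t$. This gives Eq.~\eqref{eq:S1} when $\kappa\ge k+5/2$.

Poisson's integral writes $j$ as the mean of $\cos(\xi V)$, where $V$ has density proportional to $(1-V^2)^{\kappa-3/2}$ on $[-1,1]$. Thus $j<1$ for $t>0$. Finally, for $\nu>0$ we have $J_\nu>0$ on $(0,\nu]$ and $|J_\nu|\le1$ on the positive axis. Hence $j\ge-\Gamma(\kappa)[2/(\kappa-1)]^{\kappa-1}$, and Eq.~\eqref{eq:gamma} implies Eq.~\eqref{eq:S2}.

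\section{Optimal Rates}
\label{app:rates}

\subsection{Upper Bound}

The case $\eps>1/2$ of Theorem~\ref{thm:rates}(a) follows from Theorem~\ref{thm:loss}, so let $\eps\le1/2$. Define $G_J(\zeta)=\Phi_J(1/\zeta,\dots,1/\zeta)$. This is analytic for $\zeta\ne0$, and $G_J(1)=O(J)$. The argument leading to Eq.~\eqref{eq:mart} gives
\begin{equation}
\E[G_Y(\eps\zeta)|J]=G_J(\zeta).
\end{equation}

Put $\delta=1/\log N\le1/4$, $a=1/2+\delta$, and $b=a/\eps\ge1+2\delta$. For $\mathrm{Re}\,\zeta\ge a$, Lemma~\ref{lem} applies with
\begin{equation}
\Lambda=\frac1{|\zeta|-|\zeta-1|}=\frac{|\zeta|+|\zeta-1|}{2\,\mathrm{Re}\,\zeta-1}\le\frac{|\zeta|}\delta.
\end{equation}
Thus $|G_J(\zeta)|\le(|\zeta|/\delta)^k$ there, for every jet. For $\lambda>0$, use the real-valued statistic
\begin{equation}
h_\lambda(Y)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}\frac{G_Y(\eps\zeta)\,e^{\lambda(\zeta-1)}}{\zeta^{k+1}(\zeta-1)}\,\dd\zeta.
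\end{equation}
On the contour, $\mathrm{Re}(\eps\zeta)=a$ and $|\zeta-1|\ge\max\{2\delta,|\mathrm{Im}\,\zeta|\}$. It follows that $|h_\lambda|\le C\delta^{-k-1}e^{\lambda(b-1)}$.

Taking the expectation replaces $G_Y(\eps\zeta)$ by $G_J(\zeta)$. The integrand then decays as $|\zeta|^{-2}$ in the strip $a\le\mathrm{Re}\,\zeta\le b$, so we may move the contour to $\mathrm{Re}\,\zeta=a$. The pole at $\zeta=1$ gives $O(J)$, and the remaining integral is at most $C\delta^{-k}e^{-\lambda(1-a)}$ in magnitude.

The sample mean of $h_\lambda$ therefore has root-mean-square error at most
\begin{equation}
C\delta^{-k-1}\big[e^{-\lambda(1-a)}+N^{-1/2}e^{\lambda(b-1)}\big].
\end{equation}
Choose $\lambda=\log N/[2(b-a)]$. Both terms in brackets equal $N^{-\alpha(1-a)/a}$. Since $(1-a)/a\ge1-4\delta$, they are at most $e^{4\alpha}N^{-\alpha}$. This proves part (a).

\subsection{Lower Bound for Moments}

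We use Le Cam's two-point bound~\cite{Tsybakov}. Suppose that two truths have targets a distance $d$ apart, and that the laws of their $N$-jet samples have total variation distance at most $\tau$. Then every estimator has mean error at least $d(1-\tau)/2$ for one of them. A single-jet $\chi^2$ divergence of at most $1/N$ gives $\tau\le\frac12\sqrt{e-1}<2/3$.

Pick two attributes with values $f_0\ne f_1$ of $f$. Let $J_n$ contain one particle of the second kind and $n$ of the first, all with equal momenta. Then
\begin{equation}
Z(J_n)=f_0+\frac{f_1-f_0}{n+1}=f_0+(f_1-f_0)\int_0^1t^n\,\dd t.
\end{equation}
The fate of the single particle is independent of $n$, so only the reconstructed number of the others is informative. The detector maps a generating function $D(t)=\sum_nd_nt^n$ to $\tilde D(t)=D(1-\eps+\eps t)=\sum_n\tilde d_nt^n$.

First mix $J_0$ and $J_1$, giving $J_0$ probability $1/2$ or $1/2+1/(2\sqrt N)$. The $\chi^2$ divergence is $1/N$ before the detector and cannot increase. This gives $\Delta_N\ge cN^{-1/2}$.

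For the other term, take $\lambda\ge1$ and
\begin{equation}
D(t)=(1-t)^2\exp\Big[-\lambda\,\frac{1+t}{1-t}\Big].
\end{equation}
On the open unit disc, $|D|\le4$ and $|D'|\le6\lambda$. Parseval's identity and the Cauchy--Schwarz inequality give $\sum_n|d_n|\le1+\sqrt6\,\pi\lambda\le9\lambda$. Also $\sum_nd_n=D(1^-)=0$. Since $D\ge0$ on $[0,1)$, restricting to $t\le1/(2\lambda)$ gives
\begin{equation}
\label{eq:gap}
\int_0^1D(t)\,\dd t\ge\frac{e^{-\lambda-2}}{8\lambda}.
\end{equation}

For $t'=1-\eps+\eps t$ with $|t|<1$, the real part of $(1+t')/(1-t')$ is at least $(1-\eps)/\eps=1/(2\alpha)$. Hence $|(t\tilde D)'|\le10\lambda e^{-\lambda/(2\alpha)}$, and Parseval's identity gives
\begin{equation}
\label{eq:pars}
\sum_n(n+1)^2\tilde d_n^{\,2}\le100\lambda^2e^{-\lambda/\alpha}.
\end{equation}

As a baseline, take $\pi_n=1/[(n+1)(n+2)]=\int_0^1s^n(1-s)\,\dd s$. This is a uniform mixture of geometric distributions. Losses change the ratio $s$ to $s'=\eps s/(1-s+\eps s)$, and $\dd s/\dd s'\ge\eps$. The detector-level baseline therefore satisfies
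\begin{equation}
\label{eq:base}
\tilde\pi_n\ge\eps\pi_n\ge\frac\eps{2(n+1)^2}.
\end{equation}

Let $d_n^\pm$ be the positive and negative parts of $d_n$, and put $\omega=\sum_nd_n^+/(9\lambda)\le1/2$. Define two truths by
\begin{equation}
\Pr\nolimits_\pm(J_n)=(1-\omega)\pi_n+\frac{d_n^\pm}{9\lambda}.
\end{equation}
At detector level, each is at least $\tilde\pi_n/2$, and they differ by $\tilde d_n/(9\lambda)$. Equations~\eqref{eq:pars} and \eqref{eq:base} bound their $\chi^2$ divergence by $(5/\eps)e^{-\lambda/\alpha}$. This equals $1/N$ for $\lambda=\alpha\log(5N/\eps)$.

By Eq.~\eqref{eq:gap}, their values of $\ev Z$ differ by at least $ce^{-\lambda}/\lambda^2$. This is of order $N^{-\alpha}(\log N)^{-2}$, which proves part (b).

\subsection{Lower Bound for Spectra}

Fix an integer $n\ge1$. Give the single particle weight $p^\gamma=n$, and add $l\in\{0,\dots,n+1\}$ particles of the other kind, each of unit weight. Then $Z=f_0+(f_1-f_0)\,n/(n+l)$. Consecutive values are separated by at least $|f_1-f_0|/(6n)$.

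Consider the polynomial
\begin{equation}
D(t)=(t-1)\Big(\frac{t-1+\eps}{2-\eps}\Big)^n.
\end{equation}
Its coefficients alternate in sign, with $D(1)=0$ and $|D(-1)|=2$. Their positive and negative parts are thus probability distributions for $l$, supported on opposite parities. The two corresponding spectra of $Z$ are at Wasserstein-1 distance at least $|f_1-f_0|/(6n)$.

At detector level,
\begin{equation}
\tilde D(t)=\eps(t-1)\Big(\frac{\eps t}{2-\eps}\Big)^n,
\end{equation}
so the single-jet total variation distance is at most $[\eps/(2-\eps)]^n$. Choose $n=\lceil\log(2N)/\log(2/\eps-1)\rceil$. Then $\tau\le1/2$, and Le Cam's bound proves part (c).

\end{document}
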